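\documentclass[10pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Counting the Matroid and Positroid Decompositions of the Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decompositions of the hypersimplex $\Delta(r,n)$ into matroid base polytopes are counted, with no assumption of regularity.
For $r\le n/2$ and $N=\binom nr$, the binary logarithm of their number is shown to lie between $2N/n-2$ and $O\bigl(\frac Nn\log\frac nr\bigr)$.
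In particular, the total over all ranks is $2^{\Theta(2^n/n^{3/2})}$.
For decompositions into positroid polytopes the leading constant is found: when $(\log n)^6\le r=o(n)$ there are $3^{(1+o(1))N/n}$ of them, and $2^{(1+o(1))N/n}$ of these split every octahedron.
It is also shown that in every rank $3\le r\le n-3$, almost all positroid decompositions are non-regular.
\end{abstract}

\section{Introduction}

In this paper we estimate the number of ways to decompose the hypersimplex $\Delta(r,n)$, the base polytope of the uniform matroid $U_{r,n}$, into matroid base polytopes.
Decompositions of this kind govern the degenerations studied by Kapranov \cite{kapranov} and Lafforgue \cite{lafforgue}.
Billera, Jia, and Reiner \cite{bjr} used their quasisymmetric function $F(M)$ to obstruct them.
In rank two everything is known.
The decompositions correspond to trees \cite{kapranov}, they are all regular, and Luoto \cite{luoto} proved that every additive decomposition of $F(M)$ modulo products comes from one of them.
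In higher rank there is no classification, and non-regular decompositions appear.

Throughout, $N=\binom nr$ and logarithms are to base two.
By duality we assume $2\le r\le n/2$.
Let $D(r,n)$ be the number of matroid decompositions of $\Delta(r,n)$, regular or not.

\begin{theorem}\label{thm:all}
There is an absolute constant $c_0$ such that
\[ \frac{2N}{n}-2\;\le\;\log D(r,n)\;\le\; c_0\,\frac Nn\,\log\frac nr . \]
Consequently $\log D(r,n)=\Theta(N/n)$ when $r=\Theta(n)$, and $\sum_r D(r,n)=2^{\Theta(2^n/n^{3/2})}$.
\end{theorem}

Let $P(r,n)$ be the number of decompositions into positroid polytopes.
Let $P^*(r,n)$ count those among them that split every octahedral face of $\Delta(r,n)$; their cells are series-parallel.

\begin{theorem}\label{thm:positroid}
As $n\to\infty$, uniformly for $(\log n)^6\le r\le n/2$,
\begin{align*}
\Bigl(\frac Nn-1\Bigr)\log 3\;&\le\;\log P(r,n)\;\le\;(\log 3+o(1))\frac{N}{n-r},\\
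\frac Nn-1\;&\le\;\log P^*(r,n)\;\le\;(1+o(1))\frac{N}{n-r}.
\end{align*}
If moreover $r=o(n)$, then $P(r,n)=3^{(1+o(1))N/n}$ and $P^*(r,n)=2^{(1+o(1))N/n}$.
\end{theorem}

\begin{theorem}\label{thm:nonregular}
As $n\to\infty$, uniformly for $3\le r\le n/2$, the proportion of regular decompositions among the positroid decompositions of $\Delta(r,n)$ is at most $2^{-(1-o(1))N/n}$.
\end{theorem}

Earlier counts concern the \emph{regular} decompositions, which index the cones of the Dressian \cite{speyer,hjjs}.
The closest result is due to Pendavingh \cite{pendavingh}, who showed that the logarithm of their number lies between $N/n$ and $O(N(\log n)^2/n)$.
His upper bound encodes a decomposition by the linear span of its height functions, so it does not apply to non-regular ones.
Speyer's bound on the number of cells \cite{speyer} was recently extended to arbitrary decompositions by Hasani \cite{hasani}.
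For the number of arbitrary decompositions, the only upper bound we know of comes from listing the trees of all rank two faces, as in \cite{hjjs,ops}.
It gives $\log D(r,n)=O(Nr^2\log n/n)$, which for $r=\Theta(n)$ is too large by a factor of order $n^2\log n$.
A non-regular positroid decomposition, of $\Delta(3,12)$, was first exhibited by Speyer and Williams \cite{sw}.

Our construction combines the residue classes of Graham and Sloane \cite{gs} with cubical flips.
Such flips were used for lozenge tilings and products of simplices by Santos \cite{santos}, and they underlie the example in \cite{sw}.
The polytopes involved are alcoved in the sense of Lam and Postnikov \cite{lp}, and the fans that subdivide them are those of Early's blades \cite{early}.
The upper bounds use entropy with a random order of exposure, an idea we take from Radhakrishnan \cite{radha}.
Lemma \ref{lem:packing} plays the part that the entropy argument of Kahn \cite{kahn} plays for antichains, and that the container argument of Bansal, Pendavingh, and van der Pol \cite{bpp} plays for matroids.

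\bigskip

Sections \ref{sec:prelims}--\ref{sec:facts} prepare the tools.
In Section \ref{sec:prelims} we recall how decompositions are described by trees.
In Section \ref{sec:construction} we build a family of decompositions that gives all the lower bounds.
In Section \ref{sec:facts} we reveal a random decomposition one vertex at a time and describe the choices that remain at each step.

Sections \ref{sec:all}--\ref{sec:observations} apply these tools.
We prove Theorem \ref{thm:all} in Section \ref{sec:all}, and Theorems \ref{thm:positroid} and \ref{thm:nonregular} in Section \ref{sec:positroid}.
Section \ref{sec:observations} compares the counts with the number of matroids and states what is left open.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and we abbreviate $S\cup\{a,b\}$ to $S+ab$ and $S\setminus\{a,b\}$ to $S-ab$.
We identify an $r$-set $B\subseteq[n]$ with the vertex $e_B=\sum_{i\in B}e_i$ of
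\[ \Delta(r,n)=\{x\in[0,1]^n : x_1+\dots+x_n=r\}. \]
A \emph{decomposition} is a polyhedral subdivision of $\Delta(r,n)$ whose cells are matroid base polytopes.
The trivial subdivision is included.
A decomposition is \emph{regular} if it is induced by a height function on the vertices.

\subsection{Octahedra and trees}

An $(r-2)$-set $S$ and four further elements $a,b,c,d$ determine an octahedral face, whose vertices are the $r$-sets between $S$ and $S+abcd$.
A decomposition gives this octahedron one of four \emph{types}.
Either the octahedron is not split, or it is cut into two pyramids by a hyperplane such as $x_a+x_b=1$.
We denote the latter type by $ab|cd$.

A \emph{tree} will have labeled leaves and no vertices of degree two.
We write $T|L$ for the tree induced on a set $L$ of leaves.
The \emph{quartet} $T|\{a,b,c,d\}$ has type $ab|cd$ if the path from $a$ to $b$ is disjoint from the path from $c$ to $d$.
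If no such pairing exists, the quartet is a star.
A tree is determined by its quartets.
We use two known results.

\begin{proposition}[Kapranov {\cite[\S1.3]{kapranov}}]\label{prop:kapranov}
The decompositions of $\Delta(2,m)$ are in bijection with the trees on $m$ leaves.
The type of an octahedron is the type of the corresponding quartet, unsplit octahedra corresponding to stars.
\end{proposition}

\begin{proposition}[Olarte, Panizzut, and Schr\"oter {\cite[\S4]{ops}}]\label{prop:ops}
Two decompositions of $\Delta(r,n)$ that give the same type to every octahedron are equal.
\end{proposition}

Fix a decomposition.
For $|S|=r-2$, the face formed by the $r$-sets containing $S$ gives a tree $T_S$ with leaf set $[n]\setminus S$.
For $|U|=r+2$, the face formed by the $r$-sets inside $U$ gives, after the substitution $x\mapsto 1-x$, a tree $T^U$ with leaf set $U$.
The type of the octahedron between $S$ and $U$ can be read in either $T_S$ or $T^U$.

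\subsection{Attaching two leaves}

Let $L$ be a set of at least two leaves of a tree $T$, and let $a,b\notin L$ be two more leaves.
The \emph{position of $a$ over $L$} is the edge or internal vertex of $T|L$ to which $a$ is attached in $T|(L+a)$.
The pair $ab$ is a \emph{cherry over $L$} if $ab|cd$ holds for all distinct $c,d\in L$.
It is \emph{tight over $L$} if it is a cherry over $L$, or if $a$ and $b$ have the same position and this position is an edge.

\begin{lemma}\label{lem:tree}
Suppose that $T|(L+a)$ and $T|(L+b)$ are given.
\begin{enumerate}
\item If the positions of $a$ and $b$ differ, then $T|(L+ab)$ is determined.
\item Suppose both positions equal $p$, and partition $L$ into \emph{parts} by removing $p$ from $T|L$.
If $p$ is an edge, there are two parts and four possibilities for $T|(L+ab)$.
If $p$ is a vertex, there are at least three parts and two possibilities.
In exactly one possibility $ab$ is a cherry over $L$.
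If $c,d$ lie in one part, then $ab|cd$ holds in every possibility.
If they lie in different parts, then the quartet on $a,b,c,d$ is different in each possibility.
\item If $ab|cd$ holds for all edges $cd$ of a connected graph with vertex set $L$, then $ab$ is a cherry over $L$.
\item In a tree with $l+2\ge4$ leaves, the fraction of pairs that are tight over the other $l$ leaves is at most $4/(l+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear.
In part 2, the leaves $a$ and $b$ can be attached to an edge at two points in either order, at one point, or by a common stem.
They can be attached to a vertex directly or by a common stem.
The assertions can be read off from this list.
Part 3 holds because $ab|cd$ says that $c$ and $d$ lie in one component of the complement of the path from $a$ to $b$.

For part 4, let $ab$ be tight and let $v$ be the neighbor of $a$.
Either $v$ has degree four and $b$ is adjacent to $v$, or $v$ has degree three and $b$ is adjacent to $v$ or to a neighbor of $v$ of degree three.
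So each leaf lies in at most four tight pairs, and there are at most $2(l+2)$ tight pairs in all.
\end{proof}

\subsection{Positroids}

Give $[n]$ its cyclic order.
We quote three facts from Ardila, Rinc\'on, and Williams \cite{arw}.
A matroid is a positroid if and only if its base polytope is cut out of the hypersimplex by bounds on sums of coordinates over cyclic intervals.
Faces of positroid polytopes are positroid polytopes.
The components of a positroid form a noncrossing partition.

The square that splits an octahedron of type $ab|cd$ is the base polytope of a matroid having $\{a,b\}$ and $\{c,d\}$ as components.
Hence in a positroid decomposition the type $ab|cd$ never occurs when the chords $ab$ and $cd$ cross.
Each octahedron therefore has at most three possible types.

\section{A family of decompositions}\label{sec:construction}

The aim of this section is to prove the lower bounds in Theorems \ref{thm:all} and \ref{thm:positroid}.

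Put $\alpha_j=e_j-e_{j+1}$, with indices modulo $n$.
Every $y\in\bR^n$ with coordinate sum zero can be written as $\sum_j g_j\alpha_j$, where $g_j=y_1+\dots+y_j$ up to a common additive constant.
Define the zonotope
\[ V=\sum_{j=1}^n[0,\alpha_j]=\{y : \max_j g_j-\min_j g_j\le1\}. \]
In the coordinates $g\in\bR^n/\bR(1,\dots,1)$, this is the Voronoi cell of the root lattice $A_{n-1}$ \cite[Chapter 21]{cs}.
That lattice consists of the integer points $y$ with $\sum_j g_j\equiv0$, or equivalently $\sum_i iy_i\equiv0 \pmod n$.
Fix a residue $s$.
It follows that the translates $u+V$ with
\[ u\in\bZ^n,\qquad \sum_i u_i=r,\qquad \sum_i iu_i\equiv s\pmod n \]
form a face-to-face tiling of the hyperplane that contains $\Delta(r,n)$.

The zonotope $V$ has two subdivisions into $n$ parallelepipeds, with cells
\[ V_j^-=\{y\in V: g_j=\min g\}=\sum_{i\ne j}[0,\alpha_i]
\quad\text{and}\quad
V_j^+=\{y\in V: g_j=\max g\}=-V_j^- \]
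respectively.
The facet $g_i-g_j=1$ of $V$ lies in $V_j^-$ and in $V_i^+$, so neither subdivision cuts the boundary of $V$.

\begin{proposition}\label{prop:lower}
For all $2\le r\le n/2$ and $t=N/n-1$, we have
\[ D(r,n)\ge4^t,\qquad P(r,n)\ge3^t,\qquad P^*(r,n)\ge2^t. \]
\end{proposition}

\begin{proof}
For each tile choose independently one of three options: leave it whole, use the $V_j^-$, or use the $V_j^+$.
Then intersect every cell with $\Delta(r,n)$.
This gives a polyhedral subdivision.
Before the intersection, each cell is a lattice polytope with edges parallel to vectors $e_i-e_j$, that is, an integral base polyhedron.
A nonempty intersection of such a polyhedron with an integral box is again one \cite[\S3.1]{fujishige}.
So the cells are matroid base polytopes.
They are positroid polytopes, because each difference $g_i-g_j$ is a sum over a cyclic interval.

Suppose that no tile is left whole.
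Consider a cell that comes from $V_j^\pm$, and order $[n]$ linearly starting at $j+1$.
Each initial partial sum of the coordinates varies by at most one on this cell.
An octahedron whose four varying elements are $a,b,c,d$, in this order, contains both $S+ab$ and $S+cd$.
Their partial sums up to $b$ differ by two.
Thus every octahedron is split.

A tile centered at a vertex $e_B$ has a fourth option.
The polytope $W=(e_B+V)\cap\Delta(r,n)$ contains every neighbor $B-a+c$ of $B$.
The hyperplane $\sum_{i\in B}x_i=r-1$ passes through these neighbors and cuts off $e_B$.
It meets $W$ in a product of two simplices whose edges are parallel to vectors $e_i-e_j$.
So both pieces are matroid base polytopes.
A face that $W$ shares with another tile does not contain $e_B$, and is therefore not cut.

It remains to show that the choices give different decompositions.
Suppose $B$ is not a cyclic interval.
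Choose $a,b\in B$ and $c,d\notin B$ in the cyclic order $a,c,b,d$, and let $O$ be the octahedron between $B-ab$ and $B+cd$.
For $x\in O$, the vector $y=x-e_B$ has $y_a,y_b\in[-1,0]$ and $y_c,y_d\in[0,1]$, and its other coordinates vanish.
Hence $\min g\in\{g_a,g_b\}$, $\max g\in\{g_c,g_d\}$, and $O\subseteq e_B+V$.
The first option leaves $O$ unsplit.
The other three cut it along $x_b+x_c=1$, $x_a+x_c=1$, and $x_a+x_b=1$ respectively.
So the option chosen at $B$ can be recovered from the decomposition.

Exactly $n$ of the $r$-sets are cyclic intervals.
For some $s$, at least $(N-n)/n=t$ of the others have sum congruent to $s$.
\end{proof}

\section{Additional facts regarding octahedra}\label{sec:facts}

We now develop the machinery for the upper bounds.
We write $H$ for Shannon entropy.

\subsection{Revealing a decomposition}

Let $\cD$ be a nonempty set of decompositions.
Choose $\Sigma_0\in\cD$ and a permutation $\pi$ of $[n]$ uniformly and independently.
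Let $\Sigma$ be $\Sigma_0$ relabeled by $\pi$.
The law of $\Sigma$ is then invariant under relabeling.

Order the $r$-sets colexicographically, so that $B-a+c$ precedes $B$ whenever $c<a$.
Given $B$, call its elements \emph{rows} and the other elements of $[n]$ \emph{columns}.
Let $b_1>b_2>\dots>b_r$ be the rows.
The octahedra whose last vertex is $B$ are those between $B-ab$ and $B+cd$, for rows $a,b$ and columns $c,d$ with $c<d<a<b$.
We denote such an octahedron by $[ab;cd]$.

Let $X_B$ be the list of the types of these octahedra.
Let $\cF_B$ consist of $\pi$ and all $X_{B'}$ with $B'<B$.
By Proposition \ref{prop:ops} and the chain rule,
\begin{equation}\label{eqn:chain}
\log|\cD|=H(\Sigma\mid\pi)=\sum_B H(X_B\mid\cF_B).
\end{equation}

Statements about a pair of rows $ab$ always refer to the tree $T_{B-ab}$.
Statements about a pair of columns $cd$ refer to $T^{B+cd}$.
For fixed sets $C$ of columns and $R$ of rows, each of size at least two, invariance and Lemma \ref{lem:tree}(4) give
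\begin{equation}\label{eqn:tight}
\Pr[ab\text{ is tight over }C]\le\frac4{|C|+1},\qquad
\Pr[cd\text{ is tight over }R]\le\frac4{|R|+1}.
\end{equation}

\subsection{Classes}

Fix $B$ and a value of $\cF_B$.
Call $[ab;cd]$ \emph{open} if its type is not determined by $\cF_B$.

\begin{lemma}\label{lem:open}
Suppose that $[ab;cd]$ is open.
\begin{enumerate}
\item The rows $a$ and $b$ have the same position over the set $L$ of columns below $a$.
An octahedron $[ab;c'd']$ is open if $c',d'$ lie in different parts of $L$, and has type $ab|c'd'$ otherwise.
The type of any one of these open octahedra determines the rest.
\item The columns $c$ and $d$ have the same position over the set $L'$ of rows above $d$.
An octahedron $[a'b';cd]$ is open if $a',b'$ lie in different parts of $L'$, and has type $a'b'|cd$ otherwise.
The type of any one of these open octahedra determines the rest.
\end{enumerate}
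\end{lemma}

\begin{proof}
Every quartet of $T_{B-ab}$ inside $L+a$ or $L+b$ is an octahedron whose vertices all precede $B$.
The same is true of every quartet of $T^{B+cd}$ inside $L'+c$ or $L'+d$.
So these four restricted trees are determined by $\cF_B$, and Lemma \ref{lem:tree} applies.
\end{proof}

\begin{note}
The two parts of Lemma \ref{lem:open} are exchanged by swapping rows with columns and reversing the order of $[n]$.
Lemmas \ref{lem:cross} and \ref{lem:special} have duals in this sense, with the same proofs.
\end{note}

\begin{definition}
Join two open octahedra if they have the same pair of rows or the same pair of columns.
The connected components of this relation are the \emph{classes} at $B$.
The \emph{state} of a class is the list of the types of its members.
\end{definition}

The classes are determined by $\cF_B$.
By Lemma \ref{lem:open}, the state of a class is determined by the type of any one member, so it takes at most four values.
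The states of all the classes determine $X_B$.

For an integer $x$, let $R_x$ be the set of rows greater than $x$, and $C_x$ the set of columns at most $x$.
A class \emph{crosses} $x$ if it has a member with rows in $R_x$ and columns in $C_x$.

\begin{lemma}\label{lem:cross}
\begin{enumerate}
\item The integers crossed by a class form an interval $d\le x<a$, where $d$ is a column and $a$ is a row.
We say that the class \emph{starts} at $d$ and \emph{ends} at $a$.
\item Suppose a class crosses $x$, and let $a,b\in R_x$.
Then either the class contains some $[ab;cd]$ with $c,d\in C_x$, or $\cF_B$ forces $ab$ to be a cherry over $C_x$.
\item At most one class crosses $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The member $[ab;cd]$ accounts for the interval $d\le x<a$.
Two members with rows $a<b$ both account for $a-1$, and two members with columns $c<d$ both account for $d$.
This proves part 1.

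For part 2, take a member with rows $a_0,b_0\in R_x$ and columns in $C_x$.
By Lemma \ref{lem:open}(1), the pairs $cd\subseteq C_x$ for which $[a_0b_0;cd]$ is in the class form a connected graph on $C_x$.
For each such pair, Lemma \ref{lem:open}(2) shows that $[ab;cd]$ is in the class or is forced to have type $ab|cd$.
If the first case never occurs, apply Lemma \ref{lem:tree}(3).

By part 2, every open octahedron with rows in $R_x$ and columns in $C_x$ belongs to the given class.
This proves part 3.
\end{proof}

In particular at most one class ends at a given row, and at most one starts at a given column.
So there are at most $r$ classes, and $H(X_B\mid\cF_B)\le 2r$.

\subsection{Where classes end}

Let $R$ be a set of at least three rows and $C$ a set of at least two columns.
The next definition depends only on $\Sigma$, and not on the order of $[n]$.

\begin{definition}
A row $a\in R$ is \emph{special} for $(R,C)$ if the following hold.
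\begin{enumerate}
\item Every pair in $R-a$ is a cherry over $C$.
\item For each $b\in R-a$, the rows $a$ and $b$ have the same position over $C$.
Whenever $c,d$ lie in different parts of $C$, both $c$ and $d$ have as their position over $R$ the edge incident to the leaf $a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:special}
Let $a=b_k$ with $k\ge3$.
Put $R=R_{a-1}$ and $C=C_{a-1}$, and suppose $l=|C|\ge2$.
Then
\[ \Pr[\text{a class ends at }a]\;\le\;\frac1k\Pr[\text{some row is special for }(R,C)]\;\le\;\frac{12}{k\max(k+1,\,l+1)} . \]
\end{lemma}

\begin{proof}
Suppose a class ends at $a$.
It crosses $a-1$ but not $a$.
So it has no member with rows in $R-a$ and columns in $C$, and Lemma \ref{lem:cross}(2) gives condition 1.

The class does have a member $[ab;cd]$ with smaller row $a$.
For any such member, the parts in Lemma \ref{lem:open}(2) separate $a$ from $b$ but separate no two rows of $R-a$.
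Thus $c$ and $d$ are attached, over $R$, to the edge at $a$.
Moreover $[ab';cd]$ is in the class for every $b'\in R-a$.
Together with Lemma \ref{lem:open}(1), this gives condition 2.
So $a$ is special.

At most one row is special.
Indeed, if $a$ and $a'$ were both special, then condition 2 for the pair $aa'$ would give a column attached to the edge at $a$ and also to the edge at $a'$.
These edges are distinct because $k\ge3$.
The first inequality now follows from invariance under permutations of $R$.

Now suppose that some row $a'$ is special.
Then one of the three pairs among $b_1,b_2,b_3$ is a cherry over $C$.
By \eqref{eqn:tight}, this has probability at most $12/(l+1)$.

We claim that, in addition, every pair $cd\subseteq C$ is tight over $R$.
Fix $b\in R-a'$.
If $c,d$ lie in different parts for the pair $a'b$, the claim is condition 2.
Otherwise $a'b|cd$ holds, and condition 1 with Lemma \ref{lem:tree}(3) shows that $cd$ is a cherry over $R$.
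By \eqref{eqn:tight}, the probability is therefore also at most $4/(k+1)$.
\end{proof}

To sum these bounds we use two counts.
For each $l$, the map $(B,a)\mapsto B-a$ is injective on the pairs in which the row $a$ has exactly $l$ columns below it.
Hence
\begin{equation}\label{eqn:pairs}
\#\{(B,a): l\text{ columns lie below }a\}\le\binom n{r-1}\le\frac{2rN}n .
\end{equation}
Dually, for each $k$ there are at most $\binom n{r+1}\le nN/r$ pairs $(B,d)$ in which the column $d$ has exactly $k$ rows above it.

\subsection{A packing lemma}

The next lemma says that if the random choices at adjacent vertices constrain one another, then their total entropy is about that of a set of pairwise nonadjacent vertices.
We condition on $\pi$ throughout it.

Let $\cB$ be a family of $r$-sets.
For $B\in\cB$, let $Z_B$ be a function of $\cF_B$ and $X_B$ that takes at most $s$ values given $\cF_B$, where $2\le s\le4$.
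Call $B$ \emph{live} if $Z_B$ is not determined by $\cF_B$.

\begin{lemma}\label{lem:packing}
For each $(r-1)$-set $K$, let $\cK_K\subseteq\cB$ be a family of sets containing $K$.
Assume the following.
\begin{enumerate}
\item Each $B\in\cB$ lies in at least $\kappa\ge(\log n)^5$ of the families $\cK_K$.
\item For $B'<B$ in a common family, there is a value $z(B',B)$, determined by $\cF_{B'}$, such that $Z_{B'}=z(B',B)$ whenever $B'$ and $B$ are both live.
\end{enumerate}
Then
\[ \sum_{B\in\cB}H(Z_B\mid\cF_B)\le(\log s+o(1))\,\frac1\kappa\binom n{r-1}, \]
where $o(1)$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\eta_B$ be the entropy of the conditional law of $Z_B$ given $\cF_B$.
Let $1-q_B$ be the largest probability in that law.
Both are random variables, and
\[ q_B\le\eta_B\le\min\{\log s,\;q_B\log(3e/q_B)\}. \]
Write $\mathcal H=\sum_B\bE\,\eta_B$ for the sum to be bounded.

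Fix $B$.
Let $\Gamma(B)$ be the set of earlier sets that share a family with $B$, so that $|\Gamma(B)|\le n^2$.
For $B'\in\Gamma(B)$, let $I_{B'}$ indicate that $B'$ is not live or that $Z_{B'}=z(B',B)$.
Then $\bE[I_{B'}\mid\cF_{B'}]\le1-q_{B'}\le e^{-q_{B'}}$.
Conditioning successively gives
\[ \bE\prod_{B'\in\Gamma(B)}I_{B'}\,e^{q_{B'}}\le1 . \]
If $B$ is live, then every $I_{B'}$ equals $1$.
So with probability at least $1-n^{-10}$, either $q_B=0$ or $\sum_{B'\in\Gamma(B)}q_{B'}\le10\ln n$.
Summing over $B$, we obtain
\begin{equation}\label{eqn:cross}
\bE\sum_K\ \sum_{B'<B\text{ in }\cK_K}q_{B'}q_B\;\le\;10(\ln n)\,\mathcal H+Nn^{-8}.
\end{equation}

Now consider one family $\cK_K$, which has at most $n$ members.
Let $q$ be the largest of its values $q_B$, and let $\nu$ be the sum of the others.
The squares of the others sum to at most $q\nu$, so
\[ \sum_{B'<B\text{ in }\cK_K}q_{B'}q_B\ge q\nu+\tfrac12(\nu^2-q\nu)\ge\tfrac12\nu^2 . \]
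By concavity, $\sum_{B\in\cK_K}\eta_B\le\log s+\nu\log(3en/\nu)$.
The last term is $O(1/\log n)$ if $\nu\le(\log n)^{-2}$.
Otherwise it is at most $2\nu^2(\log n)^3$ for large $n$.
We sum over $K$, take expectations, and use \eqref{eqn:cross}:
\[ \kappa\,\mathcal H\le(\log s+o(1))\binom n{r-1}+4(\log n)^3\bigl(10(\ln n)\,\mathcal H+Nn^{-8}\bigr). \]
Since $(\log n)^4=o(\kappa)$ and $\binom n{r-1}\ge N/n$, the lemma follows.
\end{proof}

\section{The number of decompositions}\label{sec:all}

In this section $\cD$ is the set of all decompositions, and we prove the upper bound of Theorem \ref{thm:all}.
We may assume that $n$ is large.
The remaining assertions of the theorem follow from the two bounds and Stirling's formula.

\subsection{Small rank}

We first show that $\log D(r,n)=O(N\log n/n)$ for all $r$.
This suffices when $r\le\sqrt n$.
For $r=2$ it follows from Proposition \ref{prop:kapranov}, since there are $n^{O(n)}$ trees.
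So let $r\ge3$.

Let $l_k=l_k(B)$ be the number of columns below $b_k$.
The number of sets $B$ with $l_k=l$ is $\binom{l+r-k}{r-k}\binom{n-1-l-r+k}{k-1}$.
For $k<r$ we have $\frac1{l+1}\binom{l+r-k}{r-k}=\frac1{r-k}\binom{l+r-k}{r-k-1}$.
Vandermonde's identity then gives the first of the following bounds, and the second is immediate:
\begin{equation}\label{eqn:harmonic}
\sum_B\frac1{l_k+1}\le\frac1{r-k}\binom n{r-1}\quad(k<r),\qquad
\sum_B\frac1{l_r+1}\le(1+\ln n)\binom n{r-1}.
\end{equation}

Each class has entropy at most $2$.
By Lemma \ref{lem:special} and \eqref{eqn:harmonic}, the classes that end at some $b_k$ with $k\ge3$ contribute to \eqref{eqn:chain} at most
\[ 24\binom n{r-1}\Bigl(\sum_{k=3}^{r-1}\frac1{k(r-k)}+\frac{1+\ln n}r\Bigr)=O\Bigl(\frac Nn\log n\Bigr). \]

The only other possible class ends at $b_2$, and it has a member with rows $b_2b_1$.
Let $Q$ be the event that this pair is tight over the columns below $b_2$.
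If $Q$ fails, then $b_1$ and $b_2$ are attached directly to one vertex, so the state is determined.
The class therefore contributes at most
\[ H(1_Q)+2\Pr[Q]=O\Bigl(\frac{\log n}{l_2+1}\Bigr), \]
by \eqref{eqn:tight}.
By \eqref{eqn:harmonic}, the sum over $B$ is again $O(N\log n/n)$.

\subsection{Large rank}\label{sec:large}

Let $\sqrt n\le r\le n/2$ and $x=\lfloor n/2\rfloor$.
Call $B$ \emph{typical} if $|B\cap[x]|\le1.2\,rx/n$.
A typical set satisfies
\begin{equation}\label{eqn:typical}
|R_x|\ge r(1-1.2\,x/n)\ge0.4\,r,\qquad |C_x|\ge0.4\,x .
\end{equation}
By the Chernoff bound for the hypergeometric distribution, the fraction of sets that are not typical is $\exp(-\Omega(rx/n))$.
Their contribution to \eqref{eqn:chain} is $o(N/n)$.
From now on $B$ is typical.

\medskip
\noindent\emph{Classes that do not cross $x$.}
Such a class ends at a row $a\le x$ or starts at a column $d>x$.
In the first case, Lemma \ref{lem:special} applies with $k\ge0.4r$.
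By \eqref{eqn:pairs}, the expected total number of these classes is at most
\[ \binom n{r-1}\sum_{l\le n}\frac{12}{0.4r\,\max(0.4r,\,l+1)}=O\Bigl(\frac Nn\log\frac nr\Bigr). \]
In the second case there are at least $0.4x$ columns up to $d$.
The dual of Lemma \ref{lem:special} bounds the probability by $O(n^{-2})$ for each pair $(B,d)$, so the total is $O(N/n)$.
Each of these classes contributes at most two bits.

\medskip
\noindent\emph{The class that crosses $x$.}
Let $E_B$ be the event that some octahedron with rows $b_2b_1$ is open, and that at least three of the parts in Lemma \ref{lem:open}(1) meet $C_x$.
This event is determined by $\cF_B$.

Suppose that a class crosses $x$ but $E_B$ fails.
By Lemma \ref{lem:cross}(2), either $b_2b_1$ is a cherry over $C_x$, or exactly two parts meet $C_x$.
In both cases the pair is tight over $C_x$.
By \eqref{eqn:tight} this has probability $O(1/n)$, so these classes contribute $O(N/n)$ in all.

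If $E_B$ holds, then the common position of $b_1$ and $b_2$ is a vertex, and the class has two states.
Let $Z_B$ be this state if $E_B$ holds, and a constant otherwise.
Call the state in which $b_2b_1$ is a cherry the \emph{cherry state}.
We claim that
\begin{equation}\label{eqn:cherry}
\text{in the cherry state, every pair in $R_x$ is a cherry over $C_x$.}
\end{equation}
Let $c,d\in C_x$ be such that $[b_2b_1;cd]$ is open.
In the cherry state this octahedron has type $b_2b_1|cd$.
By Lemmas \ref{lem:open}(2) and \ref{lem:tree}(2), $cd$ is then a cherry over $R_x$.
These pairs $cd$ form a connected graph on $C_x$, so Lemma \ref{lem:tree}(3) proves \eqref{eqn:cherry}.

We apply Lemma \ref{lem:packing}, with $\cB$ the family of typical sets and $s=2$.
Let $\cK_K$ consist of the typical sets $K+a$ for which $a>x$ and $a$ is smaller than the two largest elements of $K$.
All members of $\cK_K$ have the same $b_1$, $b_2$, and $C_x$.
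We may take $\kappa=0.4r-2$.

Let $B'=K+a'$ and $B=K+a$ be live members of $\cK_K$, with $a'<a$.
We show that $B'$ is not in the cherry state, which verifies condition 2 of the lemma.
At $B$, choose $c,d\in C_x$ with $[b_2b_1;cd]$ open.
The parts in Lemma \ref{lem:open}(2) separate $b_1$ from $b_2$.
So they separate $a$ from some $b\in\{b_1,b_2\}$, and $[ab;cd]$ is open.
By Lemma \ref{lem:open}(1), the position of $b$ in $T_{K-b}$, over the columns below $a$, lies on the path from $c$ to $d$.
Since $a'$ is one of these columns, $a'b|cd$ fails in $T_{K-b}$.
By \eqref{eqn:cherry}, $B'$ is not in the cherry state.

Lemma \ref{lem:packing} now gives
\[ \sum_BH(Z_B\mid\cF_B)=O\Bigl(\frac1r\binom n{r-1}\Bigr)=O(N/n). \]
Adding all the contributions in \eqref{eqn:chain} completes the proof of Theorem \ref{thm:all}. \qed

\section{Positroid decompositions}\label{sec:positroid}

\subsection{The leading constant}

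\begin{proof}[Proof of Theorem \ref{thm:positroid}]
The lower bounds are in Proposition \ref{prop:lower}.
Let $\cD$ be the set counted by $P(r,n)$ or by $P^*(r,n)$, and put $s=3$ or $s=2$ accordingly.

The permutation $\pi$ carries the cyclic order of $[n]$ to a uniformly random cyclic order, which is determined by every $\cF_B$.
No octahedron of $\Sigma$ has a type that is crossing for this order.
So every class has at most $s$ states.
A set $L$ divides the circle into $|L|$ \emph{gaps}, and the two elements of a cherry over $L$ must lie in the same gap.

Put $x=\lfloor n/\log n\rfloor$, and define typical sets as in Section \ref{sec:large}.
Then \eqref{eqn:typical} holds.
Since $rx/n=\Omega((\log n)^5)$, the sets that are not typical again contribute $o(N/n)$.

\medskip
\noindent\emph{Classes that do not cross $x$.}
If some row is special for $(R,C)$, then all but at most one of the $k=|R|$ rows lie in a single gap of $C$.
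The numbers of rows in the $l=|C|$ gaps form a uniformly random weak composition of $k$ into $l$ parts.
So this event has probability at most
\[ \theta(k,l)=l^2\Big/\binom{k+l-1}{k}. \]
For $k\ge5$ and $l\ge2$ we have $\theta(k+1,l)/\theta(k,l)=(k+1)/(k+l)\le(k+1)/(k+2)$.
Also $\sum_l\theta(5,l)<\infty$.
Hence $\theta$ decreases in $k$, and $\sum_{l\ge2}\theta(k,l)=O(1/k)$.

By the first inequality of Lemma \ref{lem:special} and by \eqref{eqn:pairs}, the expected total number of classes ending at a row $a\le x$ is
\[ O\Bigl(\binom n{r-1}\frac1{r^2}\Bigr)=O\Bigl(\frac N{rn}\Bigr). \]
Dually, the expected total number starting at a column $d>x$ is
\[ O\Bigl(\binom n{r+1}\frac1{x^2}\Bigr)=O\Bigl(\frac{N(\log n)^2}{rn}\Bigr). \]
Both are $o(N/n)$.

\medskip
\noindent\emph{The class that crosses $x$.}
Given $\pi$, let $\cB$ consist of the typical sets for which at most $r/\log n$ rows of $R_x$ lie in the same gap of $C_x$ as $b_1$.
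A typical set can fail this test only if $b_1$ is preceded or followed, in the cyclic order on $R_x\cup C_x$, by $\Omega(r/\log n)$ consecutive rows.
Since $|C_x|=\Omega(r/\log n)$, this has probability $\exp(-\Omega(r/(\log n)^2))$.
So the sets outside $\cB$ contribute $o(N/n)$.

For $B\in\cB$, let $Z_B$ be the state of the class that crosses $x$, or a constant if there is no such class.
Given $K$, put $b=\max K$.
Let $\cK_K$ consist of the sets $K+a\in\cB$ for which $x<a<b$ and $a$ is not in the same gap of $C_x$ as $b$.
Here $C_x$ depends only on $K$.
By \eqref{eqn:typical}, we may take $\kappa=r(1-O(1/\log n))$.

Suppose that $K+a\in\cK_K$ is live.
The pair $ab$ cannot be a cherry over $C_x$.
So by Lemma \ref{lem:cross}(2), the crossing class contains some $[ab;cd]$ with $c,d\in C_x$.

Now let $B'=K+a'$ and $B=K+a$ be live members of $\cK_K$, with $a'<a$.
Using only $\cF_{B'}$, choose $c,d\in C_x$ such that $[a'b;cd]$ is open at $B'$.
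Its type determines $Z_{B'}$.
Because $B$ is live, Lemma \ref{lem:open}(1) shows that in $T_{K-b}$ the leaves $a$ and $b$ have the same position over a set containing $a'$, $c$, and $d$.
Hence the quartet on $a',b,c,d$ is obtained from the quartet on $a',a,c,d$ by renaming $a$ as $b$.
The latter quartet is an octahedron with last vertex $K-b+a'a$, which precedes $B'$.
Its type is therefore determined by $\cF_{B'}$.
This verifies condition 2 of Lemma \ref{lem:packing}, and we conclude that
\[ \sum_{B\in\cB}H(Z_B\mid\cF_B)\le(\log s+o(1))\frac1r\binom n{r-1}=(\log s+o(1))\frac N{n-r+1}. \]
The theorem follows from \eqref{eqn:chain}.
\end{proof}

\subsection{Regular positroid decompositions}

We use the following description.
The regular positroid decompositions are those induced by positive tropical Pl\"ucker vectors \cite{lpw,als}.
By Speyer and Williams \cite[\S3]{sw}, every such vector has, up to an additive constant, the form
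\[ \nu(B)=\min_F\lambda_F(w)\qquad\text{for some } w\in\bR^{r(n-r)}. \]
Here the $\lambda_F$ are fixed linear forms.
The index $F$ runs over the flows from $[r]$ to $B$ in the $r\times(n-r)$ grid network, a flow being a family of at most $r$ disjoint monotone paths with distinct sources.

\begin{proof}[Proof of Theorem \ref{thm:nonregular}]
A monotone path from a given source is determined by where it leaves each of the $r$ horizontal lines of the grid.
So there are at most $(n+1)^{r^2}$ flows in all.

The type of an octahedron in the decomposition induced by $\nu$ is found by comparing the three sums of the values of $\nu$ on opposite vertices.
By Proposition \ref{prop:ops}, the decomposition is therefore determined by the signs at $w$ of the forms
\[ \lambda_{F_1}+\lambda_{F_2}-\lambda_{F_3}-\lambda_{F_4}. \]
These include, for $F_2=F_4$, the comparisons that locate the minima.
There are $q\le(n+1)^{4r^2}$ such forms, and $q$ linear forms on $\bR^d$ have at most $(2q+1)^d$ sign patterns.
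Hence there are $2^{O(r^3n\log n)}$ regular positroid decompositions.

Uniformly for $3\le r\le n/2$, we have $r^3n\log n=o(N/n)$.
For $r\le6$ this is immediate, and for $r\ge7$ it follows from $N\ge\binom n7$.
The theorem now follows from Proposition \ref{prop:lower}.
\end{proof}

\section{Additional observations}\label{sec:observations}

\subsection{Comparison with the number of matroids}

The logarithm of the number of all matroids on $[n]$ is at most $(2+o(1))\frac1n\binom n{\lfloor n/2\rfloor}$,and Knuth's lower bound is half of this \cite{bpp}.
Proposition \ref{prop:lower} shows that the decompositions of the single polytope $\Delta(\lfloor n/2\rfloor,n)$ already attain the upper figure.
The reason is that a vertex in a Graham--Sloane class carries four states in Section \ref{sec:construction}, whereas in a sparse paving matroid it carries two.
In the other direction, Theorem \ref{thm:all} shows that the total number of decompositions on $n$ elements is at most a fixed power of the number of matroids on $n$ elements.

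\subsection{What remains open}

The upper bound in Theorem \ref{thm:all} has the right order when $r=\Theta(n)$.
It also has the right order for fixed $r\ge3$.
Indeed, cutting off the non-bases of a sparse paving matroid gives a decomposition, and there are $2^{\Theta(n^{r-1}\log n)}$ such matroids \cite{hpp}.
Between these ranges the two bounds of the theorem differ by a factor of order $\log(n/r)$.

We have not determined the leading constant of $\log D(r,n)$.
We expect that $D(r,n)=4^{(1+o(1))N/n}$ when $r$ is large and $r=o(n)$.
The obstacle lies in the classes that do not cross the chosen cut.
For positroid decompositions the cyclic order makes them negligible, but in general we have only the bound of Section \ref{sec:large}.

For $r=\Theta(n)$, the bounds of Theorem \ref{thm:positroid} differ by the factor $n/(n-r)\le2$.
Finally, we have not shown that Theorem \ref{thm:nonregular} extends from positroid decompositions to all decompositions.

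\end{document}
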